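\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\gk}{\mathfrak k}
\newcommand{\gA}{\mathfrak A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Cw}{\mathbf C_\omega}
\newcommand{\LST}{\mathrm{LST}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Extending models in an a.e.c. with few models}
\author{Claude}
\date{Autonomous unpublished manuscript}

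\begin{abstract}
Call a model in an a.e.c. (abstract elementary class) extendable if it has
arbitrarily large extensions in the class. Shelah proved that, on the cardinals
$\lambda$ of cofinality $\aleph_0$ in some closed unbounded class, either always
$\dot I(\lambda,K)\ge\lambda$ or all models are extendable. We strengthen this in
ZFC. Let $\lambda=\beth_\lambda$ be any beth fixed point of cofinality $\aleph_0$
above the L\"owenheim--Skolem--Tarski number. If one model of cardinality
$\lambda$ is not extendable, then:
\begin{enumerate}
\item[(a)] $\dot I(\mu,K)>2^\theta$ whenever $\theta<\lambda$ is large enough and
$\mu\ge\beth_{(2^\theta)^+}$, so $\dot I(\mu,K)\ge\lambda$ for every $\mu\ge\lambda$;
\item[(b)] if the class admits intersections, then $\dot I(\mu,K)=2^\mu$ for every
beth fixed point $\mu\ge\lambda$ of cofinality $\aleph_0$, and
$\dot I(\aleph_\alpha,K)\ge|\alpha|$ for every $\alpha\ge\lambda$.
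\end{enumerate}
Clause (b) proves two conjectures of Shelah for classes admitting intersections.
Its conclusion holds in every a.e.c. when the failure of extendability is already
visible in Galois types.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction to the subject
\smallskip

\noindent \S1\quad Introduction to the paper
\begin{quote}[The problems, the methods and their sources, the results, notation.]\end{quote}

\noindent \S2\quad Ranks for templates
\begin{quote}[We measure how nearly a template embeds into a model, and estimate
this in EM models, \ref{compare}.]\end{quote}

\noindent \S3\quad Deep templates
\begin{quote}[They exist, \ref{deep}. When there are few models they embed into
every template over a suitable larger model, \ref{absorb}. We deduce \ref{A}.]\end{quote}

\noindent \S4\quad Products of templates
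\begin{quote}[We combine $\omega$ templates, \ref{product}, and vary their
dimensions separately, \ref{many}. We deduce \ref{B} and \ref{C}.]\end{quote}

\noindent \S5\quad Concluding remarks

\section{Introduction to the subject}

By compactness, an infinite model of a first order theory has arbitrarily large
elementary extensions. In an a.e.c. even very large models may be maximal.
Baldwin and Shelah \cite{BS21} give a complete sentence of
$\mathbb L_{\aleph_1,\aleph_0}$ with maximal models in cardinals cofinal in the
first measurable. So it is a basic problem to find conditions which exclude this.

\begin{definition}
Let $\gk=(K,\le_\gk)$ be an a.e.c., and let $K_\lambda$ be the class of its models of
cardinality $\lambda$.

\noindent 1) $\dot I(\lambda,K)$ is the number of isomorphism types in $K_\lambda$.

\noindent 2) $N\in K$ is \emph{extendable} when it has $\le_\gk$-extensions of
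arbitrarily large cardinality.

\noindent 3) $\Cw=\{\lambda:\lambda=\beth_\lambda>\LST_\gk$ and
$\mathrm{cf}(\lambda)=\aleph_0\}$.
\end{definition}

One such condition is amalgamation: Boney \cite{Bon} derives extendability at beth
fixed points from amalgamation below them. Another is categoricity. Eventual
categoricity was proved by Shelah and Vasey \cite{SV} from a proper class of strongly
compact cardinals, and a recent preprint of OpenAI \cite{OAI} proves it in ZFC. It
implies that all large models are extendable in a class categorical in one large
enough cardinal.

Our subject is a third condition, introduced by Shelah \cite{Sh893}: a bound on the
number of models, far weaker than categoricity, with no amalgamation assumed. The
results just mentioned do not cover this case, and we do not use them.

\section{Introduction to the paper}

\subsection{Motivation/Content}

The theorem we improve is the following.

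\begin{theorem}[{\cite[3.16]{Sh893}}]\label{Sh}
For every a.e.c. there is a closed unbounded class $\mathbf C$ of cardinals such that
either $\dot I(\lambda,K)\ge\lambda$ for all $\lambda\in\mathbf C\cap\Cw$, or all
members of $K_\lambda$ are extendable for all $\lambda\in\mathbf C\cap\Cw$.
\end{theorem}

Its local version \cite[3.15]{Sh893} assumes $\lambda=\beth_{1,\lambda}$. Here
$\beth_{1,\alpha}$ iterates the Hanf function $\alpha$ times, so $\lambda$ has to be
a limit of $\lambda$ beth fixed points. Likewise the bound in \cite[3.17]{Sh893} is
$|\gamma|$ models in $\beth_{1,\omega\cdot\gamma}$, one for each smaller fixed point.
Shelah raises the following problems in \cite[\S1C]{Sh893}.
\begin{enumerate}
\item[(i)] Treat all $\lambda=\beth_\lambda$ in the local version, and obtain
non-structure in all larger cardinals.
\item[(ii)] (Conjecture 1.8(1) there.) In \ref{Sh}, take $\mathbf C$ to be an end
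segment of $\{\mu:\mu=\beth_{1,\mu}\}$.
\item[(iii)] (Conjecture 1.8(2) there.) In \ref{Sh}, replace the lower bound
$\lambda$ by $2^\lambda$, or at least by $\lambda^+$.
\end{enumerate}

\subsection{Discussion}

The general plan is Shelah's. We write $N=\bigcup_nM_n$, choose an
Ehrenfeucht--Mostowski template over each $M_n$, and try to fit these together. If this
fails, we get many models by building EM models over submodels of varying sizes, on
index orders like those of \cite[1.15]{Sh893}. As in \cite{Bon}, we take a direct
limit of embeddings instead of a union of templates.

In \S2 and \S3 we replace the witnesses of \cite{Sh893} by an ordinal rank which is
invariant under isomorphism. The failure to embed one template into another is
described by a well founded tree. If its rank is small, we separate models by the
sizes of approximations to the embedding. If its rank is large, we separate them by
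ranks. In neither case do we spend a Hanf number on each new model. The proof of
\ref{deep} combines Morley's method \cite{Mor} with the device of Komj\'ath and Shelah
\cite{KS} of recording ranks for all possible branches at once; compare
\cite[2.18]{Sh893}.

Varying one size gives at most $\lambda$ models. To get $\lambda^{\aleph_0}=2^\lambda$,
in \S4 we find $\omega$ obstructions over one small model and put them into a single
template with $\omega$ sorts. The way we homogenize a sort over the earlier ones is
familiar from two cardinal theorems \cite{Mor} and from canonization \cite{EHR}.

\subsection{What is Done}

As in \cite{Sh893}, $\nu\gg\kappa$ means that $|\alpha|^\kappa<\nu$ for all
$\alpha<\nu$. For example, $(2^\theta)^+\gg\kappa$ when $\theta\ge\kappa$.

\begin{theorem}\label{A}
Let $\gk$ be any a.e.c.

\noindent 1) If $\lambda\in\Cw$ and some $N\in K_\lambda$ is not extendable, then for
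some $\kappa<\lambda$,
\[
\dot I(\mu,K)\ge\nu\quad\text{whenever $\nu$ is regular, $\kappa\ll\nu<\lambda$ and
$\mu\ge\beth_\nu$.}
\]
In particular $\dot I(\mu,K)\ge\lambda$ for every $\mu\ge\lambda$.

\noindent 2) At least one of the following holds:
\begin{enumerate}
\item[(a)] for some $\kappa$, we have $\dot I(\mu,K)\ge\nu$ for all regular
$\nu\gg\kappa$ and all $\mu\ge\beth_\nu$;
\item[(b)] for some closed unbounded class $\mathbf C$, all members of $K_\lambda$ are
extendable for all $\lambda\in\mathbf C\cap\Cw$.
\end{enumerate}

\noindent 3) If $\dot I(\mu,K)<\mu$ for a stationary class of $\mu$, then all members of
$K_\lambda$ are extendable for every large enough $\lambda\in\Cw$.
\end{theorem}

Part (1) answers (i). Clause (a) of part (2) gives $\dot I(\mu,K)\ge\mu$ at
\emph{every} beth fixed point $\mu>\kappa$, so part (2) implies \ref{Sh}. For
comparison, at the first fixed point $\mu$ above a cardinal $\chi$, the bound of
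\cite[3.17]{Sh893} is at most $\chi$.

The next theorem reaches the maximal number of models. Galois types are recalled in
\ref{conv}(3).

\begin{definition}\label{weak}
Let $\lambda\in\Cw$. We call $N\in K_\lambda$ \emph{weakly extendable} when the following
holds. For every cardinal $\chi$ and every $\le_\gk$-increasing sequence
$\langle M_n:n<\omega\rangle$ of models of cardinality $<\lambda$ with union $N$, there
are Galois types $q_n$ over $M_n$, of sequences of $\chi$ distinct elements, such that
$q_{n+1}\restriction M_n=q_n$.
\end{definition}

\begin{theorem}\label{B}
Let $\gk$ be any a.e.c. If $\lambda\in\Cw$ and some $N\in K_\lambda$ is not weakly
extendable, then:
\begin{enumerate}
\item[(a)] $\dot I(\mu,K)=2^\mu$ for every $\mu\in\Cw$ with $\mu\ge\lambda$;
\item[(b)] for some $\alpha_0<\lambda$, we have $\dot I(\aleph_\alpha,K)\ge|\alpha|$ for
every $\alpha\ge\alpha_0$.
\end{enumerate}
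\end{theorem}

Following \cite{BS08}, $\gk$ \emph{admits intersections} when for all $B\subseteq P\in K$
the set $\cl^P(B)=\bigcap\{Q\le_\gk P:B\subseteq Q\}$ is a $\le_\gk$-submodel of $P$.
Universal classes and quasiminimal classes are examples.

\begin{theorem}\label{C}
Assume $\gk$ admits intersections. If $\lambda\in\Cw$ and some $N\in K_\lambda$ is not
extendable, then (a) and (b) of \ref{B} hold. Hence either all members of $K_\lambda$
are extendable for every $\lambda\in\Cw$, or $\dot I(\lambda,K)=2^\lambda$ on an end
segment of $\Cw$.
\end{theorem}

This proves (ii) and the strong form of (iii) for classes admitting intersections.
We do not prove (ii) or (iii) for arbitrary a.e.c.'s; see \S5 for what is missing.

\subsection{Recalling Definitions and Notation}

See \cite{Bal} for background.

\begin{convention}\label{conv}
1) $\gk$ has vocabulary $\tau$, and $|\tau|\le\LST=\LST_\gk$. Embeddings between members
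of $K$ are $\le_\gk$-embeddings, and ``over $M$'' means fixing $M$ pointwise. We freely use
coherence and the union axioms for directed systems.

\noindent 2) $\kappa,\lambda,\mu,\nu,\rho,\sigma,\theta,\chi$ are infinite cardinals, and
$h(\kappa)=\beth_{(2^\kappa)^+}$.

\noindent 3) Fix $M\in K$, and consider triples $(P,e,\bar b)$ where $e:M\to P$ is an
embedding and $\bar b$ is a sequence from $P$. Take the least equivalence relation which
identifies $(P,e,\bar b)$ with $(P',g\circ e,g(\bar b))$ for every embedding $g:P\to P'$.
Its classes are the \emph{Galois types} over $M$. We speak of the Galois type of $\bar b$
over $e$, or over $M$ if $e=\id$. To restrict a type, restrict $e$.

\noindent 4) A tree $T$ is a nonempty set of finite sequences closed under initial
segments. A node has rank $\ge\gamma$ when for every $\gamma'<\gamma$ it has an immediate
successor of rank $\ge\gamma'$. The rank of the root is $\rk T$. It is $\infty$ if $T$ has
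an infinite branch, and otherwise it is $<(|T|+\aleph_0)^+$. If $\rk T\ge\beta$, then some
subtree of cardinality $\le|\beta|+\aleph_0$ has rank $\ge\beta$.
\end{convention}

Call an expansion of $N\in K$ a \emph{Skolem expansion} when it has an individual constant
and the $\tau$-reduct of each of its substructures is $\le_\gk N$. Call a sequence
$\langle p_n:n<\omega\rangle$ of complete quantifier free $n$-types \emph{coherent} when
$p_n$ says that its variables are distinct and that each subsequence of length $m$
realizes $p_m$.

\begin{fact}\label{facts}
1) (Shelah's presentation theorem, \cite[4.15]{Bal}.) Every $N\in K$ has a Skolem expansion
in a vocabulary of cardinality $\le\LST$. If all finitely generated substructures of
$\mathfrak B$ embed into a Skolem expansion, then $\mathfrak B$ is a Skolem expansion of a
member of $K$.

\noindent 2) (Morley, \cite{Mor}.) Let $\langle b_i:i<h(\kappa)\rangle$ be distinct elements
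of a structure with at most $\kappa$ symbols. There is a coherent sequence of types, each
realized by some $\langle b_{i_0},\dots,b_{i_{n-1}}\rangle$ with $i_0<\dots<i_{n-1}$.

\noindent 3) (Erd\H os--Rado.) If $|J|\ge\beth_{\omega\gamma+\omega}(\rho)$, then every
colouring of $[J]^n$ by $\rho$ colours has a homogeneous set of cardinality
$\beth_{\omega\gamma}(\rho)$.
\end{fact}

\begin{definition}
1) For a coherent sequence $\Phi$ in a vocabulary $\tau_\Phi\supseteq\tau$ and a linear
order $I$, let $\EM(I,\Phi)$ be the structure generated by a \emph{skeleton}
$\langle a_s:s\in I\rangle$ whose increasing tuples realize the types in $\Phi$. Let
$\Phi(I)$ be its $\tau$-reduct, and let $|\Phi|=|\tau_\Phi|+\LST$.

\noindent 2) $\Phi$ is a \emph{template} when there is $\tau^0_\Phi\subseteq\tau_\Phi$ of
cardinality $\le\LST$ such that for every $I$, we have $\Phi(I)\in K$ and the
$\tau^0_\Phi$-reduct of $\EM(I,\Phi)$ is a Skolem expansion of $\Phi(I)$.

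\noindent 3) A template $\Phi$ is \emph{over} $M$ when $M\le_\gk\Phi(\emptyset)$ and every
element of $M$ is named by a constant.
\end{definition}

An order embedding $I\to J$ induces an embedding $\Phi(I)\to\Phi(J)$. If
$\tau^0_\Phi\subseteq\Sigma\subseteq\tau_\Phi$, then $\Phi\restriction\Sigma$ is a template
and $(\Phi\restriction\Sigma)(I)\le_\gk\Phi(I)$.

Call a linear order \emph{$\nu$-rich} when for every $\chi<\beth_\nu$, each interval $(x,y)$
with $x<y$ contains a $\chi^+$-saturated dense order without endpoints.

\begin{observation}\label{obs}
1) For every $\mu\ge\beth_\nu$ there is a $\nu$-rich order of cardinality $\mu$.

\noindent 2) For every $\sigma$ there is an order $I[\sigma]$ of cardinality $\sigma$ which is
a countable union of well ordered sets and has a copy of $\sigma$ between any two points.

\noindent 3) Let $N$ be the union of a $\le_\gk$-increasing sequence
$\langle M_n:n<\omega\rangle$. If $M_n\le_\gk H_n$ and $H_n$ embeds into $H_{n+1}$ over $M_n$
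for each $n$, then $N$ has an extension of cardinality $\ge\|H_0\|$.
\end{observation}

\begin{proof}
Let $L$ be an order with no first element. Order $L^{<\omega}$ lexicographically, putting a
sequence before its proper extensions. Then there is a copy of $L$ between any two points.

For (1), take $L=\omega^*+\mu+\sum_{\xi<\nu}L_\xi$, where $L_\xi$ is a
$\beth_\xi^+$-saturated dense order without endpoints of cardinality $\beth_{\xi+1}$.

For (2), take $L=\omega^*+\sigma$. The sequences of a fixed length whose entries have a fixed
lower bound in $\omega^*$ form a well ordered set.

For (3), $N$ embeds into the direct limit of the $H_n$.
\end{proof}

\section{Ranks for templates}

Throughout this section $\Phi$ is a template over $M$ and $|\Phi|\le\kappa$. For $u\subseteq n$
and $b\in\Phi(|u|)$, let $b^u\in\Phi(n)$ be the image of $b$ under the embedding induced by the
increasing enumeration of $u$. If $f$ is a function on $\Phi(n)$, its \emph{face} $f^u$ is the
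function $b\mapsto f(b^u)$ on $\Phi(|u|)$.

\begin{definition}\label{depth}
Let $e:M\to P$ be an embedding.

\noindent 1) $E(P,e)$ is the set of embeddings $\Phi(n)\to P$ extending $e$, for all $n<\omega$.

\noindent 2) Let $c$ be a colouring of $E(P,e)$. A member $f:\Phi(n)\to P$ of $E(P,e)$ is
\emph{homogeneous} when $c(f^u)$ depends only on $|u|$. Its \emph{trace} is then
$\langle c(f^{\{0,\dots,m-1\}}):m\le n\rangle$. The traces, with the empty sequence, form a
tree $T(c)$.

\noindent 3) $d_\rho(P,e)=d^\Phi_\rho(P,e)$ is the least value of $\rk T(c)$ among colourings
$c$ with at most $\rho$ colours.
\end{definition}

Increasing $\rho$ cannot increase $d_\rho$. By pulling back colourings,
$d_\rho(P,e)\le d_\rho(P',g\circ e)$ for every embedding $g:P\to P'$, with equality if $g$ is
an isomorphism. In an EM model we shall compare $d_\rho$ with the rank of an explicit tree.

\begin{definition}\label{pattern}
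Let $\Psi$ be a template, $I$ a linear order, $A\subseteq I$ a set of cardinality $\le\kappa$,
and $e:M\to\Psi(A)$ an embedding.

\noindent 1) A \emph{name} is a pair $(t,\bar s)$, where $t(x_0,\dots,x_{l-1})$ is a
$\tau_\Psi$-term and $\bar s\in I^l$. Its value is $t(a_{s_0},\dots,a_{s_{l-1}})$.

\noindent 2) An \emph{$n$-diagram} is a function $F$ assigning a name $(t_b,\bar s_b)$ to each
$b\in\Phi(n)$, such that taking values gives a member of $E(\Psi(I),e)$. Its \emph{pattern}
consists of $\langle t_b:b\in\Phi(n)\rangle$ and the quantifier free type of
$\langle\bar s_b:b\in\Phi(n)\rangle$ over $A$ in $I$.

\noindent 3) Homogeneous diagrams and their traces are defined as in \ref{depth}(2), with
patterns as colours. The resulting tree is $T(\Psi,I,e,A)$.
\end{definition}

There are at most $|\Psi|^\kappa$ patterns, so this tree has at most $|\Psi|^\kappa$ nodes.

\begin{claim}\label{compare}
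Let $T=T(\Psi,I,e,A)$.

\noindent 1) If $\rho\ge|\Psi|^\kappa$, then $d_\rho(\Psi(I),e)\le\rk T$.

\noindent 2) If $\rk T=\infty$, then for every linear order $J$ there are a linear order
$S\supseteq A$ and an embedding $\Phi(J)\to\Psi(S)$ extending $e$.

\noindent 3) Assume $\nu>\kappa$ is regular, $I$ is $\nu$-rich and $\beta<\nu$. If
$\rk T>\omega\beta$, then $d_\rho(\Psi(I),e)>\beta$ for every $\rho<\beth_\nu$.
\end{claim}

\begin{proof}
1) Fix one name for each element of $\Psi(I)$. This turns each $f\in E(\Psi(I),e)$ into a
diagram, and commutes with taking faces. Let $c(f)$ be the pattern of this diagram. Then
$T(c)\subseteq T$.

\medskip
For (2) and (3) we first spread a diagram along a linear order $J$. Let $\eta\in T$ be the trace
of a homogeneous $3n$-diagram $F$. For $m\le n$ and $b\in\Phi(m)$, the term in $F(b^w)$ is the
same for all $w\in[3n]^m$; call it $t_{m,b}$. Introduce a symbol $\langle u,b,i\rangle$ for each
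$u\in[J]^{\le n}$, each $b\in\Phi(|u|)$ and each variable $x_i$ of $t_{|u|,b}$.

We compare these symbols with each other and with members of $A$ as follows. Given at most three
symbols, choose an increasing map from the union of their first coordinates into $3n$, and write
$u'$ for the image of $u$. Replace $\langle u,b,i\rangle$ by the $i$-th index in the name
$F(b^{u'})$, and compare in $I$. By homogeneity, the result for any two objects depends only on
$\eta$, and not on $F$ or on the map. Since any three objects can be compared simultaneously, we
get a linear preorder. Let $S_\eta(J)\supseteq A$ be the quotient order.

For $u\in[J]^{\le n}$, define $f_u:\Phi(|u|)\to\Psi(S_\eta(J))$ by
\[
f_u(b)=t_{|u|,b}\bigl(a_{\langle u,b,0\rangle},a_{\langle u,b,1\rangle},\dots\bigr).
\]
\begin{enumerate}
\item[$(*)_1$] $f_u$ is an embedding extending $e$, and for $v\subseteq u$ the map $f_v$ is the
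corresponding face of $f_u$.
\end{enumerate}
[Why? The indices occurring in $F^{u'}$ are isomorphic over $A$ to the symbols with first
coordinate $u$. The induced isomorphism of EM models carries the embedding named by $F^{u'}$ to
$f_u$. If $w$ is the set of positions of $v$ in $u$, then $(b^w)^{u'}=b^{v'}$. So $f_v(b)$ and
$f_u(b^w)$ use the same term, and $\langle v,b,i\rangle$ is identified with
$\langle u,b^w,i\rangle$.]

The definition also gives:
\begin{enumerate}
\item[$(*)_2$] If $J'\subseteq J$, then $S_\eta(J')\subseteq S_\eta(J)$. If $\eta'\in T$ extends
$\eta$ by three entries, then $S_\eta(J)\subseteq S_{\eta'}(J)$. The maps $f_u$ are unchanged by
these inclusions.
\item[$(*)_3$] A cut of $A$ which is not realized in $I$ is not realized in $S_\eta(J)$. A cut
realized exactly once in $I$ is realized at most once in $S_\eta(J)$.
\end{enumerate}

2) Let $S$ be the union of the orders $S_\eta(J)$ along an infinite branch. By $(*)_1$ and
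$(*)_2$, the maps $f_u$ for finite $u\subseteq J$ are compatible. Their direct limit is as required.

\medskip
3) We may assume $\rho\ge\kappa$. Let $\chi=\beth_{\omega\beta}(\rho)<\beth_\nu$. Let
$I_0\subseteq I$ consist of $A$, the points which are alone in their cut of $A$, and one
$\chi^+$-saturated dense order without endpoints inside each cut of $A$ realized at least twice.
By $(*)_3$:
\begin{enumerate}
\item[$(*)_4$] If $|J|\le\chi$ and $A\subseteq S'\subseteq S_\eta(J)$, then every order embedding
$S'\to I_0$ over $A$ extends to $S_\eta(J)$.
\end{enumerate}
Fix a colouring $c$ of $E(\Psi(I),e)$ by $\rho$ colours. We prove the following by induction on
$\gamma\le\beta$.
\begin{enumerate}
\item[$(*)_5$] Assume that:
\begin{enumerate}
\item[(a)] $\eta\in T$ has length $3n+1$ and rank $\ge\omega\gamma$;
\item[(b)] $J$ is well ordered and $\beth_{\omega\gamma}(\rho)\le|J|\le\chi$;
\item[(c)] $S_\eta(J)$ is identified over $A$ with a suborder of $I_0$, in such a way that
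$c(f_u)$ depends only on $|u|$ for $u\in[J]^{\le n}$.
\end{enumerate}
Then the common trace of the $f_u$ with $|u|=n$ has rank $\ge\gamma$ in $T(c)$.
\end{enumerate}
Let $\gamma'<\gamma$. As $\omega\gamma\ge\omega\gamma'+\omega$, we can extend $\eta$ by three
entries to a node $\eta'$ of rank $\ge\omega\gamma'$. By $(*)_4$, extend the identification to
$S_{\eta'}(J)$. By \ref{facts}(3), there is $J'\subseteq J$ of cardinality
$\beth_{\omega\gamma'}(\rho)$ such that $c(f_u)$ is constant on $[J']^{n+1}$. The induction
hypothesis for $\eta',J'$ gives an immediate successor of our trace of rank $\ge\gamma'$. This
proves $(*)_5$.

Finally, $T$ has a node of length $1$ and rank $\ge\omega\beta$. Apply $(*)_4$ and $(*)_5$ to it,
with $n=0$ and $J=\chi$. We get $\rk T(c)>\beta$.
\end{proof}

\begin{observation}\label{bound}
Assume $\nu\gg2^\kappa$ is regular, $I$ is $\nu$-rich and $|\Psi|<\nu$. Then there is $\gamma<\nu$
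such that for all $e$ and $A$, the rank of $T(\Psi,I,e,A)$ is either $<\gamma$ or $\infty$.
\end{observation}

\begin{proof}
A diagram uses at most $\kappa$ indices, and a cut realized twice contains a copy of every order
of cardinality $\le\kappa$. So, up to renaming $A$, the tree is determined by three data: the order
on $A$; names for the elements $e(b)$ with indices in $A$; and, for each cut of $A$, whether it is
realized never, once or more often. There are at most $|\Psi|^{2^\kappa}<\nu$ possibilities. Each
tree has fewer than $\nu$ nodes, so its rank is $<\nu$ or $\infty$. Now use the regularity of $\nu$.
\end{proof}

\section{Deep templates}

\begin{definition}
1) A regular cardinal $\nu$ is \emph{thin} when $\dot I(\mu,K)<\nu$ for some $\mu\ge\beth_\nu$.

\noindent 2) Let $M\le_\gk M'$. A template $\Phi$ over $M$ is \emph{$\nu$-deep in $M'$} when for all
$\rho<\beth_\nu$ and $\beta<\nu$ there is $X$ such that $M\le_\gk X\le_\gk M'$, $\|X\|<\beth_\nu$
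and $d^\Phi_\rho(X,\id)>\beta$.
\end{definition}

\begin{claim}\label{deep}
Assume $M\le_\gk M'$, $\|M\|+\LST\le\kappa$, $\nu\gg2^\kappa$ is regular and $\|M'\|\ge\beth_\nu$.
Then some template $\Phi$ over $M$ with $|\Phi|\le\kappa$ is $\nu$-deep in $M'$.
\end{claim}

\begin{proof}
Expand $M'$ as in \ref{facts}(1) and add constants for the elements of $M$. Call the result $\gA$.
Let $\cF$ be the set of coherent sequences all of whose types are realized in $\gA$. These are
templates over $M$, and $|\cF|\le2^\kappa<\nu=\mathrm{cf}(\beth_\nu)$.

Suppose none of them is $\nu$-deep in $M'$. Then there are $\rho_0<\beth_\nu$ and $\beta<\nu$ such
that for every $\Phi\in\cF$ and every substructure $X\subseteq\gA$ of cardinality $<\beth_\nu$, we
can fix a colouring $c_{\Phi,X}$ into $\rho_0$ witnessing $d^\Phi_{\rho_0}(X,\id)\le\beta$. Let
$\rho=\rho_0^{2^\kappa}<\beth_\nu$.

If $\bar y\in X^n$ realizes the $n$-th type of $\Phi$, let $f_{\Phi,\bar y}:\Phi(n)\to X$ be the
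induced embedding. The \emph{$X$-colour} of $\bar y$ consists of its quantifier free type and the
values $c_{\Phi,X}(f_{\Phi,\bar y})$ for all such $\Phi\in\cF$. There are at most $\rho$ colours.

An \emph{$n$-candidate} is a pair $(X,Y)$ such that $X$ is as above, $Y\subseteq X$ is infinite and
equipped with a well order, and for each $m\le n$ all increasing $m$-tuples $\bar y$ from $Y$ have
the same $X$-colour. For $m\le n$, its \emph{$m$-th record} is the following pair $(p_m,r_m)$:
\begin{enumerate}
\item[(a)] $p_m$ is the quantifier free type of these tuples;
\item[(b)] $r_m$ sends each $\Phi\in\cF$ whose $m$-th type is $p_m$ to the rank in $T(c_{\Phi,X})$
of the trace of $f_{\Phi,\bar y}$.
\end{enumerate}
Clause (b) makes sense because the faces of $f_{\Phi,\bar y}$ are induced by the subsequences of
$\bar y$. The number of possible records is at most $(|\beta|+2)^{2^\kappa}<\nu$.

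We choose $(p_n,r_n)$ by induction on $n$ so that:
\begin{enumerate}
\item[$(*)_n$] for every $\gamma<\nu$ there is an $n$-candidate $(X,Y)$ with
$|Y|\ge\beth_{\omega\gamma}(\rho)$ whose records are $(p_0,r_0),\dots,(p_n,r_n)$.
\end{enumerate}
For $n=0$, candidates of all these sizes exist as $\|M'\|\ge\beth_\nu$, and one record occurs for
unboundedly many $\gamma$. Given $(*)_n$ and $\gamma$, take a candidate for $\gamma+1$. By
\ref{facts}(3), shrink $Y$ to get an $(n+1)$-candidate for $\gamma$. The old records are unchanged,
and again one new record occurs for unboundedly many $\gamma$.

Now $\Phi=\langle p_n:n<\omega\rangle$ belongs to $\cF$, and $\langle r_n(\Phi):n<\omega\rangle$ is a
strictly decreasing sequence of ordinals, a contradiction.
\end{proof}

The point of the next claim is that $\Theta$ is an arbitrary template over $M'$.

\begin{claim}\label{absorb}
If (A) then (B), where:
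\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $\nu\gg2^\kappa$ is thin;
\item[(b)] $\Phi$ is a template over $M$, $|\Phi|\le\kappa$, and $\Phi$ is $\nu$-deep in $M'$;
\item[(c)] $\Theta$ is a template over $M'$;
\end{enumerate}
\item[(B)] for every linear order $J$ there is a linear order $J'$ such that $\Phi(J)$ embeds into
$\Theta(J')$ over $M$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $\mu\ge\beth_\nu$ with $\dot I(\mu,K)<\nu$, and a $\nu$-rich order $I$ of cardinality $\mu$. Let
$T=T(\Theta,I,\id,\emptyset)$. By \ref{compare}(2), it suffices to show that $\rk T=\infty$.

Below, $\Sigma$ and $\Sigma'$ range over subvocabularies of $\tau_\Theta$ of cardinality $<\beth_\nu$
which include $\tau^0_\Theta$ and the constants for $M$. Put
\[
P_\Sigma=(\Theta\restriction\Sigma)(I)\in K_\mu,\qquad
T_\Sigma=T(\Theta\restriction\Sigma,I,\id,\emptyset)\subseteq T.
\]
By coherence, a node of $T$ belongs to $T_\Sigma$ as soon as $\Sigma$ contains the at most $\kappa$
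symbols used in a diagram witnessing it.

Given an isomorphism $\pi:P_\Sigma\to P_{\Sigma'}$, choose $A\subseteq I$ of cardinality $\le\kappa$
with $\pi(M)\subseteq(\Theta\restriction\Sigma')(A)$. Let
$T^\pi=T(\Theta\restriction\Sigma',I,\pi\restriction M,A)$.
\begin{enumerate}
\item[$\boxplus$] Let $\beta<\nu$. If one of $T_\Sigma,T^\pi$ has rank $>\omega\beta$, then the other
has rank $>\beta$.
\end{enumerate}
[Why? Let $\rho=(|\Sigma|+|\Sigma'|+\kappa)^\kappa<\beth_\nu$. We have
$d_\rho(P_\Sigma,\id)=d_\rho(P_{\Sigma'},\pi\restriction M)$. Apply \ref{compare}(3) on one side and
\ref{compare}(1) on the other.]

\medskip
\noindent\underline{Case 1}: $r=\rk T<\nu$.

We choose $\Sigma_\xi$ by induction on $\xi<\nu$. Let
$\rho_\xi=(\kappa+\sum_{\zeta<\xi}|\Sigma_\zeta|)^\kappa<\beth_\nu$. By (A)(b) there is $X_\xi$ with
$M\le_\gk X_\xi\le_\gk M'$, $\|X_\xi\|<\beth_\nu$ and $d_{\rho_\xi}(X_\xi,\id)>\omega r$. Let
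$\Sigma_\xi$ contain constants for all elements of $X_\xi$, so that $X_\xi\le_\gk P_{\Sigma_\xi}$.

As $\dot I(\mu,K)<\nu$, there are $\zeta<\xi$ and an isomorphism
$\pi:P_{\Sigma_\xi}\to P_{\Sigma_\zeta}$. By \ref{compare}(1) and the choice of $\rho_\xi$,
\[
\rk T^\pi\ge d_{\rho_\xi}(P_{\Sigma_\zeta},\pi\restriction M)\ge d_{\rho_\xi}(X_\xi,\id)>\omega r .
\]
By $\boxplus$ we get $\rk T_{\Sigma_\xi}>r$, contradicting $T_{\Sigma_\xi}\subseteq T$.

\medskip
\noindent\underline{Case 2}: $\nu\le\rk T<\infty$.

For each $\beta<\nu$, the tree $T$ has a subtree of cardinality $<\nu$ and rank $>\omega\beta$. So there
is $\Sigma_\beta$ of cardinality $<\nu$ with $\rk T_{\Sigma_\beta}>\omega\beta$. The tree
$T_{\Sigma_\beta}$ is well founded and has fewer than $\nu$ nodes, so $\rk T_{\Sigma_\beta}<\nu$.

As $\dot I(\mu,K)<\nu$, there is $\Sigma'$ among the $\Sigma_\beta$ such that
$P_{\Sigma_\beta}\cong P_{\Sigma'}$ for unboundedly many $\beta<\nu$. Let $\gamma$ be given by
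\ref{bound} for $\Theta\restriction\Sigma'$. Choose $\beta\ge\gamma$ and an isomorphism
$\pi:P_{\Sigma_\beta}\to P_{\Sigma'}$. By $\boxplus$ we have $\rk T^\pi>\gamma$, hence $\rk T^\pi=\infty$.
By $\boxplus$ in the other direction, $\rk T_{\Sigma_\beta}>\delta$ for every $\delta<\nu$. This is a
contradiction.

\medskip
Both cases are impossible, so $\rk T=\infty$.
\end{proof}

\begin{conclusion}\label{ext}
Assume $\lambda\in\Cw$ and for every $\kappa<\lambda$ there is a thin $\nu$ with $\kappa\ll\nu<\lambda$.
Then every $N\in K_\lambda$ is extendable.
\end{conclusion}

\begin{proof}
By induction on $n$, choose a $\le_\gk$-increasing sequence $\langle M_n:n<\omega\rangle$ with union $N$
and thin cardinals $\nu_n<\lambda$ such that
\[
\LST\le\|M_n\|<\lambda,\qquad \nu_n\gg2^{\|M_n\|},\qquad \|M_{n+1}\|\ge\beth_{\nu_n}.
\]
By \ref{deep}, there is a template $\Phi_n$ over $M_n$ with $|\Phi_n|\le\|M_n\|$ which is $\nu_n$-deep in
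$M_{n+1}$. Let $J_0$ be any linear order. By \ref{absorb}, we can successively choose $J_{n+1}$ so that
$\Phi_n(J_n)$ embeds into $\Phi_{n+1}(J_{n+1})$ over $M_n$. By \ref{obs}(3), $N$ has an extension of
cardinality $\ge|J_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
1) This is the contrapositive of \ref{ext}. For the last sentence, use $\nu=(2^\theta)^+$ for
$\kappa\le\theta<\lambda$.

2) If (a) fails, then for every $\kappa$ there is a thin $\nu\gg\kappa$. Let $\mathbf C$ be the class of
limit cardinals closed under the map sending $\kappa$ to the least such $\nu$, and apply \ref{ext}.

3) Suppose that for each $\chi$ there is a least $g(\chi)$ such that $\dot I(\mu,K)>\chi$ for all
$\mu\ge g(\chi)$. Then $\dot I(\mu,K)\ge\mu$ at every limit cardinal closed under $g$, contrary to the
assumption. So for some $\chi$ we have $\dot I(\mu,K)\le\chi$ for arbitrarily large $\mu$. Then every
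regular $\nu>\chi$ is thin, and \ref{ext} applies to every $\lambda\in\Cw$ above $\chi$.
\end{proof}

\section{Products of templates}

\begin{definition}
For templates $\Phi,\Psi$ over $M$, we write $\Phi\equiv_M\Psi$ when for every cardinal $\chi$ the
skeletons of $\Phi(\chi)$ and $\Psi(\chi)$ have the same Galois type over $M$.
\end{definition}

\begin{claim}\label{hanf}
Let $\Phi,\Psi$ be templates over $M$ with $|\Phi|,|\Psi|\le\kappa$. If the skeletons of $\Phi(h(\kappa))$
and $\Psi(h(\kappa))$ have the same Galois type over $M$, then $\Phi\equiv_M\Psi$.
\end{claim}

\begin{proof}
There is a finite chain of pairs $(P_i,\bar b^i)$ with $M\le_\gk P_i$, leading from one model and its
skeleton to the other, in which neighbours are joined in one direction by an embedding over $M$ respecting
the sequences.

Form a many sorted structure with at most $\kappa$ symbols. It has a sort for each $P_i$, carrying a Skolem
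expansion with constants for $M$; at the two ends use the given EM structures. It has the embeddings as
functions. It has one more sort, $h(\kappa)$, with the functions $j\mapsto b^i_j$. Apply \ref{facts}(2) to
the last sort, and build the corresponding structure on $\chi$.

Each finitely generated substructure embeds into the original structure. So by coherence its sorts form a
chain of members of $K$ joined by embeddings over $M$. Taking directed unions, the same holds for the whole
structure, and the embeddings respect the images of the $\chi$ generators. At the two ends these images
generate $\le_\gk$-submodels which are copies of $\Phi(\chi)$ and $\Psi(\chi)$, with the images as skeletons.
\end{proof}

\begin{convention}
Until the end of the proof of \ref{B}, fix $\lambda\in\Cw$, a model $N\in K_\lambda$, and a Skolem expansion
$\gA$ of $N$ with at most $\LST$ symbols. The letter $M$ denotes a $\le_\gk$-submodel of $N$ of cardinality
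$<\lambda$, and $\kappa=\|M\|+\LST$. Let $\gA_M$ be $\gA$ with constants for the elements of $M$. Let
$\cF(M)$ be the set of coherent sequences all of whose types are realized in $\gA_M$. These are templates
over $M$, and $|\cF(M)|\le2^\kappa$.
\end{convention}

\begin{definition}
Let $\Phi\in\cF(M)$.

\noindent 1) A \emph{family} is a set of finite sequences from $N$ without repetitions which is closed under
subsequences and has members of every length. It is a \emph{$\Phi$-family} when its members realize the types
of $\Phi$ in $\gA_M$.

\noindent 2) $\Phi$ is \emph{$\rho$-persistent on} $X\subseteq N$ when $|X|<\lambda$ and for every colouring of
$X^{<\omega}$ by at most $2^\rho$ colours there is a $\Phi$-family $W\subseteq X^{<\omega}$ on which the colour
depends only on the length. It is \emph{$\rho$-persistent} when this holds for some $X$.

\noindent 3) $\Phi$ is \emph{full} when for every $\rho<\lambda$ some $\Psi\in\cF(M)$ with $\Psi\equiv_M\Phi$ is
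$\rho$-persistent.
\end{definition}

\begin{claim}\label{persist}
Let $2^\kappa\le\rho<\lambda$.

\noindent 1) Some $\Phi\in\cF(M)$ is $\rho$-persistent.

\noindent 2) If $M_0\le_\gk M$ and $\Phi_0\in\cF(M_0)$ is $\rho$-persistent, then some $\rho$-persistent
$\Phi\in\cF(M)$ restricts to $\Phi_0$. In particular $\Phi\equiv_{M_0}\Phi_0$.
\end{claim}

\begin{proof}
In (1), let $X\subseteq N$ have cardinality $h(\rho)$. In (2), let $\Phi_0$ be $\rho$-persistent on $X$. Suppose
that for each eligible $\Phi$, a colouring $c_\Phi$ shows that $\Phi$ is not $\rho$-persistent on $X$. Let $c$
record all the $c_\Phi$ and the quantifier free type in $\gA_M$. It has at most $(2^\rho)^{2^\kappa}=2^\rho$ values.

There is a family $W\subseteq X^{<\omega}$ on which $c$ depends only on the length. In (1), this follows from
\ref{facts}(2) after coding $c$ by $\rho$ predicates. In (2), persistence gives a $\Phi_0$-family of this kind.
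The types of the members of $W$ form an eligible $\Phi$, and $W$ contradicts the choice of $c_\Phi$.
\end{proof}

Given sets $X_m\subseteq N$ for $m<\omega$, a \emph{$k$-array} is a sequence $v=(v_0,\dots,v_{k-1})$ with
$v_m\in X_m^{<\omega}$. Its \emph{shape} is the sequence of lengths of the $v_m$, followed by infinitely many zeros.

\begin{claim}\label{product}
Assume that for each $m<\omega$ the template $\Phi_m\in\cF(M)$ is $\rho_m$-persistent on $X_m$, where
$2^\kappa\le\rho_0$ and $\rho_m+|X_m|\le\rho_{m+1}$. Then there is a function $\Gamma$, assigning to each shape a
complete quantifier free type, such that for every $k$:
\begin{enumerate}
\item[$\oplus_k$] if for each $m<k$ we are given a colouring $c_m$ of the $k$-arrays by at most $2^{\rho_m}$ colours,
then there are $\Phi_m$-families $W_m\subseteq X_m^{<\omega}$ such that for $v\in\prod_{m<k}W_m$:
\begin{enumerate}
\item[(a)] $v$ realizes in $\gA_M$ the type which $\Gamma$ assigns to its shape;
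\item[(b)] $c_m(v)$ depends only on $v_0,\dots,v_{m-1}$ and the shape of $v$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
We define $\Gamma$ on the shapes of $k$-arrays by induction on $k$. For $k=0$, use the type of the empty sequence.

Assume $\oplus_k$. There are at most $2^\kappa$ ways to extend $\Gamma$ to the shapes of $(k+1)$-arrays. Suppose that
$\oplus_{k+1}$ fails for each of them, and choose a counterexample for each. For $m\le k$, let $c_m$ record the $m$-th
colourings of all these counterexamples. Let $c_0$ also record the quantifier free type. Then $c_m$ still has at most
$2^{\rho_m}$ values.

Colour $w\in X_k^{<\omega}$ by $\langle c_m(v,w):m\le k,\ v\text{ a $k$-array}\rangle$. There are at most $\rho_k$ many
$k$-arrays, so there are at most $2^{\rho_k}$ colours. Let $W_k$ be a $\Phi_k$-family on which this colour depends only
on the length, and fix $w_l\in W_k$ of length $l$ for each $l<\omega$. Apply $\oplus_k$ to the colourings
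\[
c'_m(v)=\langle c_m(v,w_l):l<\omega\rangle\qquad(m<k),
\]
and obtain $W_0,\dots,W_{k-1}$.

On $\prod_{m\le k}W_m$, clause (b) holds for $c_0,\dots,c_k$. In particular the type of an array in this product depends
only on its shape. This defines an extension of $\Gamma$, since $W_k$ contains the empty sequence. The families $W_m$
contradict the choice of the counterexample for that extension.
\end{proof}

The products in $\oplus_k$ contain arrays of all the relevant shapes and are closed under deleting entries. So the types
given by $\Gamma$ agree under restriction. Hence, for pairwise disjoint linear orders $\bar I=\langle I_m:m<\omega\rangle$,
there is a structure generated by elements $a_s$, for $s\in\bigcup_mI_m$, in which finite sets of generators realize these
types. We call $m$ the \emph{sort} of $s\in I_m$.

By \ref{facts}(1), this structure is a Skolem expansion of a model $\Gamma(\bar I)\in K$ with $M\le_\gk\Gamma(\bar I)$. The
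generators of sort $m$ generate $\EM(I_m,\Phi_m)$. A bijection between sets of indices which preserves sorts and order
induces an isomorphism between the $\le_\gk$-submodels they generate.

\begin{definition}
Let $P\in K$.

\noindent 1) Let $e:M\to P$ be an embedding, and let $q$ be a Galois type over $M$ of sequences of length $h(\kappa)$. An
\emph{$(e,q)$-sequence} is a well ordered sequence of distinct elements of $P$, all of whose subsequences of order type
$h(\kappa)$ have Galois type $q$ over $e$.

\noindent 2) $\inv_M(P)$ is the set of regular $\sigma>h(\kappa)$ such that, for some $e$ and $q$, there is an
$(e,q)$-sequence of length $\sigma$ but none of length $\sigma^+$.
\end{definition}

Since $e$ is quantified, $\inv_M(P)$ depends only on the isomorphism type of $P$.

\begin{claim}\label{many}
If (A) then (B), where:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $\Phi_m,\rho_m,X_m$ for $m<\omega$ are as in \ref{product};
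\item[(b)] for each $m$, no $\Delta\in\cF(M)$ with $\Delta\equiv_M\Phi_m$ is $\rho_{m+1}$-persistent;
\item[(c)] $\mu>h(\kappa)$, and $Z$ is a set of regular cardinals strictly between $h(\kappa)$ and $\mu$;
\item[(d)] $Z$ is finite, or has order type $\omega$ and supremum $\mu$;
\end{enumerate}
\item[(B)] there is $P\in K_\mu$ with $\inv_M(P)\cap\mu=Z$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\langle\sigma_m:m<\omega\rangle$ list $Z$ in increasing order, continuing with the constant value $\mu$ if $Z$ is finite.
Let the $I_m$ be disjoint copies of the orders $I[\sigma_m]$ from \ref{obs}(2). Let $\Gamma$ be as in \ref{product}, and put
$P=\Gamma(\bar I)\in K_\mu$.
\begin{enumerate}
\item[$(*)_1$] Let $\sigma>h(\kappa)$ be regular and let $A$ be a set of at most $\kappa$ indices. Every sequence of $\sigma$
distinct elements of $P$ has a subsequence $\langle b_j:j<\sigma\rangle$ of the form
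\[
b_j=t(a_{\bar r},a_{\bar s^1_j},\dots,a_{\bar s^p_j}),
\]
where the term $t$, the finite tuple $\bar r$ and $p\ge1$ are fixed, and:
\begin{enumerate}
\item[(a)] $\bar s^i_j$ is a nonempty increasing tuple, of length independent of $j$, from a convex set
$D_i\subseteq I_{m(i)}$;
\item[(b)] if $j<j'$, then all entries of $\bar s^i_j$ are below all entries of $\bar s^i_{j'}$;
\item[(c)] the $D_i$ are pairwise disjoint, and disjoint from $A\cup\bar r$.
\end{enumerate}
In particular $\sigma_{m(i)}\ge\sigma$ for each $i$.
\end{enumerate}
[Why? Write each element as a term in distinct generators. By regularity we may assume that the term, the sorts and the order
among the indices are fixed, and that each coordinate ranges over a well ordered set. Thinning again, each coordinate is constant
or strictly increasing. The constant ones form $\bar r$. Some coordinate is increasing, as the elements are distinct.

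Each increasing coordinate is cofinal in an initial segment of its order, and this segment has cofinality $\sigma$. Group together
the coordinates with the same segment. Let $D_i$ be a nonempty final part of the $i$-th segment which avoids $A\cup\bar r$ and the
finitely many smaller segments. Passing to a tail gives (a) and (c). One more thinning gives (b).]
\begin{enumerate}
\item[$(*)_2$] $\inv_M(P)\cap\mu\subseteq Z$.
\end{enumerate}
[Why? Let $\sigma\notin Z$ be regular with $h(\kappa)<\sigma<\mu$, and suppose there is an $(e,q)$-sequence of length $\sigma$. Choose
a set $A$ of at most $\kappa$ indices generating a model which includes $e(M)$, and apply $(*)_1$. Since $\sigma_{m(i)}\ne\sigma$, we
have $\sigma_{m(i)}\ge\sigma^+$. So each $D_i$ contains a copy of $\sigma^+$. In these copies choose new tuples $\bar s^i_j$ for
$j<\sigma^+$ satisfying (a) and (b), and apply $t$ with the same $\bar r$.

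The indices used by any subsequence of order type $h(\kappa)$ of the new sequence are isomorphic over $A\cup\bar r$ to those used by
$\langle b_j:j<h(\kappa)\rangle$. The induced isomorphism fixes $e(M)$ pointwise. So we have an $(e,q)$-sequence of length $\sigma^+$.]
\begin{enumerate}
\item[$(*)_3$] $Z\subseteq\inv_M(P)$.
\end{enumerate}
To prove this, let $\sigma_n\in Z$, and let $q$ be the Galois type over $M$ of the skeleton of $\Phi_n(h(\kappa))$. A copy of $\sigma_n$
in $I_n$ gives an $(\id,q)$-sequence of length $\sigma_n$. Suppose there is one of length $\sigma_n^+$, and apply $(*)_1$ to it with
$A=\emptyset$. Then $\sigma_{m(i)}>\sigma_n$, so
\[
m(i)>n\quad\text{for every }i.
\]
The $b_j$ are indiscernible for quantifier free formulas in the expanded vocabulary. So their types form a template $\Delta\in\cF(M)$.
The skeleton of $\Delta(h(\kappa))$ has Galois type $q$, hence $\Delta\equiv_M\Phi_n$ by \ref{hanf}.

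Choose $k$ above all sorts occurring in $\bar r$ and all $m(i)$; so $k>n+1$. Let $Y$ be the substructure of $\gA_M$ generated by
$\bigcup_{m<k}X_m$; so $|Y|<\lambda$. We show that $\Delta$ is $\rho_{n+1}$-persistent on $Y$, which contradicts (A)(b).

Let $c$ colour $Y^{<\omega}$ by at most $2^{\rho_{n+1}}$ colours. For $l<\omega$, let $U_l$ be the finite set of indices occurring in
$\bar r$ and in the $\bar s^i_j$ with $j<l$. Listing $U_l$ increasingly in each sort gives it a shape, and these shapes are different for
different $l$. If a $k$-array $v$ has the shape of $U_l$, substitute its entries for the corresponding generators in the expressions for
$b_0,\dots,b_{l-1}$. This gives a sequence $\bar b(v)\in Y^l$. Put $c_{n+1}(v)=c(\bar b(v))$ for such $v$. Let $c_{n+1}$ be constant on
all other arrays, and let the other $c_m$ be constant. Take families $W_m$ as in $\oplus_k$.

For $m\le n$, fix $v^*_m\in W_m$ whose length is the number of entries of $\bar r$ of sort $m$. Let $W$ be the set of all $\bar b(v)$,
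where $v\in\prod_{m<k}W_m$ has the shape of some $U_l$ and $v_m=v^*_m$ for all $m\le n$.

Since all $m(i)>n$, the set $W$ has members of every length. They realize the types of $\Delta$, by $\oplus_k$(a). Deleting an entry of
$\bar b(v)$ amounts to deleting from $v$ the entries corresponding to $\bar s^1_j,\dots,\bar s^p_j$ for one $j$. These have sorts $>n$, so
$W$ is closed under subsequences. Thus $W$ is a $\Delta$-family. Finally, by $\oplus_k$(b) for $c_{n+1}$, the colour $c$ depends only on
the length on $W$. This proves $(*)_3$ and the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N\in K_\lambda$ be not weakly extendable. We first show that for some $M$ there are $\Phi_m,\rho_m,X_m$ satisfying (A)(a) and (A)(b)
of \ref{many}. Suppose not. Then for every $M$:
\begin{enumerate}
\item[$\odot$] If $\mathcal G\subseteq\cF(M)$ has a $\rho$-persistent member for every $\rho<\lambda$, then $\mathcal G$ has a full member.
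\end{enumerate}
[Why? Otherwise, start with $\rho_0=2^\kappa$. Given $\rho_m<\lambda$, choose $\Phi_m\in\mathcal G$ which is $\rho_m$-persistent on some
$X_m$. As $\Phi_m$ is not full, every large enough $\rho_{m+1}<\lambda$ satisfies (A)(b) and $\rho_{m+1}\ge\rho_m+|X_m|$. This produces the
objects which we supposed not to exist.]

Let $\langle M_n:n<\omega\rangle$ be as in \ref{weak}. By \ref{persist}(1) and $\odot$, there is a full $\Psi_0\in\cF(M_0)$. Given a full
$\Psi_n\in\cF(M_n)$, by \ref{persist}(2) we can apply $\odot$ to
\[
\mathcal G=\{\Psi\in\cF(M_{n+1}):\Psi\equiv_{M_n}\Psi_n\},
\]
and get a full $\Psi_{n+1}\in\mathcal G$. For any $\chi$, let $q_n$ be the Galois type over $M_n$ of the skeleton of $\Psi_n(\chi)$. Then
$q_{n+1}\restriction M_n=q_n$. So $N$ is weakly extendable, a contradiction.

Thus \ref{many} applies to some $M$. So for every $\mu>h(\kappa)$, the number $\dot I(\mu,K)$ is at least the number of sets $Z$ allowed there.

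For clause (b), let $\alpha_0=h(\kappa)^+<\lambda$. If $\alpha\ge\alpha_0$, there are $|\alpha|$ regular cardinals between $h(\kappa)$ and
$\aleph_\alpha$, and singletons $Z$ suffice.

For clause (a), let $\mu\in\Cw$ and $\mu\ge\lambda$. Then $\mu=\aleph_\mu$. So there is an increasing sequence of cardinals
$\langle\mu_n:n<\omega\rangle$, above $h(\kappa)$ and cofinal in $\mu$, with at least $\mu_n$ regular cardinals in each interval
$(\mu_n,\mu_{n+1})$. Choosing one from each interval gives at least $\prod_n\mu_n=\mu^{\aleph_0}$ sets $Z$. As $\mu$ is a strong limit of
cofinality $\aleph_0$, we have $\mu^{\aleph_0}=2^\mu$. The inequality $\dot I(\mu,K)\le2^\mu$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \ref{B}, it suffices to show that a weakly extendable $N\in K_\lambda$ is extendable. If $B\subseteq P\le_\gk P'$, then
$\cl^P(B)=\cl^{P'}(B)$ by coherence. So embeddings preserve closures. Hence the isomorphism type of $\cl^P(M\cup\bar b)$ over $M$ depends only
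on the Galois type of $\bar b$ over $M$.

Given $\chi$, let $M_n,q_n$ be as in \ref{weak}. Let $\bar b^n$ realize $q_n$ in some $P_n$ with $M_n\le_\gk P_n$, and put
$H_n=\cl^{P_n}(M_n\cup\bar b^n)$. Then $H_n$ is isomorphic over $M_n$ to $\cl^{P_{n+1}}(M_n\cup\bar b^{n+1})$, which is $\le_\gk H_{n+1}$. By
\ref{obs}(3), $N$ has an extension of cardinality $\ge\chi$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
Unlike amalgamation, intersections alone do not give extendability, as the following standard example shows. Let $\lambda=\beth_\lambda$ be the
limit of an increasing sequence $\langle\lambda_n:n<\omega\rangle$, with no measurable cardinal below $\lambda$. Expand $(V_\lambda,\in)$ by
constants for $\omega$, the natural numbers and the sets $V_{\lambda_n}$, and by a complete set of Skolem functions. Let $K$ consist of the
structures whose finitely generated substructures embed into this one, ordered by $\subseteq$. This class admits intersections.

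An extension of $V_\lambda$ in $K$ is elementary and has no new natural numbers. A new element would belong to the interpretation of some
$V_{\lambda_n}$, and would define a nonprincipal countably complete ultrafilter on that set. So $V_\lambda$ is maximal.
\end{remark}

Intersections were used only to pass from an increasing $\omega$-sequence of Galois types to a model. So \ref{C} holds in every a.e.c. in which
such sequences of types have upper bounds. By \ref{B}, both of Shelah's conjectures (ii) and (iii) would follow for all a.e.c.'s from a positive
answer to the first question below.

\begin{question}
1) Suppose $\lambda\le\mu$ are in $\Cw$ and $\dot I(\mu,K)<2^\mu$. Is every weakly extendable member of $K_\lambda$ extendable?

\noindent 2) Can the restriction to cofinality $\aleph_0$ be removed from \ref{A}(2)(b)?
\end{question}

\end{document}
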